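\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}[1]{\langle #1\rangle}

\title[Stochastic optimality of direction tracking]{Stochastically optimal card guessing under turn-monotone weights: The exact scope and reward of direction tracking after shelf shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A shuffled deck of $n$ distinct cards is shown one card at a time, and a player guesses each card before seeing it. Luo recently proved the Diaconis--Fulman--Holmes conjecture that, after a uniform, unbiased $m$-shelf shuffle, direction tracking maximizes the expected number of correct guesses. We prove that it maximizes the expectation of every nondecreasing function of the sequence of hits and misses. In particular, it maximizes the probability of at least $t$ correct guesses for all $t$ at once. This holds whenever the probabilities of the successive half-shelves are nonincreasing. For any other positive probabilities, the strategy is suboptimal on all large decks, even in expectation. We also evaluate the optimal expectation $V_{n,m}$ for the uniform shuffle. With $\lambda=n/(2m)$ and $H_r$ the harmonic numbers,
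\[
V_{n,m}-H_n\sim(\lambda\coth\lambda-1)H_{\min(n,2m)}\qquad(n\to\infty)
\]
uniformly in $m$, which proves a conjecture of Clay. The optimality proof rests on a code that records the rank of each card in the player's order of preference: raising one entry of this code can only bring the turns of the permutation forward.
\end{abstract}
\maketitle

\section{Introduction}
In card guessing with complete feedback, guesses have no influence on what the player learns. The expected score is therefore maximized by naming a most probable card in each round, as in the work of Diaconis and Graham~\cite{DG}. Other natural objectives are not additive over rounds. A player who must reach a target score, or who is paid for long runs of hits, may do better with a less probable card. We ask for which shuffles one strategy is best for all such objectives simultaneously.

Our starting point is the direction-tracking strategy of Diaconis, Fulman, and Holmes~\cite[Section 5.1]{DFH}, which continues the latest rise or fall by the smallest available step. Luo~\cite{Luo} proved their conjecture that it maximizes the expected score after a uniform, unbiased shelf shuffle. More generally, Luo proved this whenever the probability of a permutation is a nonincreasing function of its number of valleys.

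Our main result (Theorem~\ref{thm:general}) strengthens the conclusion of that theorem and weakens its hypothesis. The whole sequence of hits under direction tracking stochastically dominates that of any other strategy. The probability of a permutation may depend on where its peaks and valleys occur, provided that more or earlier turns never make it more likely. Among shelf shuffles with arbitrary weights, this identifies exactly those for which direction tracking is optimal at every deck size (Theorem~\ref{thm:shelf}). We then determine the optimal expectation asymptotically for every number of shelves (Theorem~\ref{thm:reward}).

The main difficulty is that a comparison of two possible next cards must now control all later hits as well. We match the completions of the two candidates so that each later card has the same rank in the player's order of preference. Matched decks have identical later hits, and we show that the deck with the preferred candidate is at least as likely.

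\subsection{The model, the strategy, and the main theorems}
Let $x=(x_1,\ldots,x_M)$ be a vector of positive probabilities with sum $1$. In the \emph{$x$-shuffle}, the cards $1,\ldots,n$ receive independent labels with law $x$. They are sorted by label, in increasing order within an odd label and in decreasing order within an even label. The result is $W=(W_1,\ldots,W_n)\in S_n$. We say that label $j$ has \emph{direction} $(-1)^{j-1}$.

For even $M$, this is the output of a machine that deals from the bottom of the deck, placing each card on top of pile $i$ with probability $x_{2i-1}$ and under it with probability $x_{2i}$. The \emph{$p$-biased $m$-shelf shuffle}, for $0<p<1$, has $M=2m$, $x_{2i-1}=p/m$, and $x_{2i}=(1-p)/m$. The case $p=1/2$ is the \emph{uniform shelf shuffle} of~\cite{DFH}.

For $w\in S_n$, put $w_0=0$ and define the \emph{signs} $e_i=\operatorname{sign}(w_{i+1}-w_i)$ for $0\le i<n$. Thus $e_0=+1$. After a history $h=(w_1,\ldots,w_k)$, the \emph{current direction} is $e_{k-1}$, or $+1$ if $k=0$. An unrevealed card is \emph{ahead} if it lies beyond $w_k$ in the current direction, and \emph{behind} otherwise. The \emph{tracking list} consists of the cards ahead, from nearest to farthest, followed by the cards behind, from nearest to farthest. The direction-tracking strategy $G$ guesses the first card $G(h)$ of this list. This is the rule in~\cite[(1.1)]{Luo}.

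A \emph{strategy} $A$ chooses its guess $A_k$ as a function of $W_1,\ldots,W_{k-1}$ and of auxiliary randomness independent of $W$. Its hit sequence and score are
\[
I_A=\bigl(\mathbf1_{\{A_1=W_1\}},\ldots,\mathbf1_{\{A_n=W_n\}}\bigr),
\qquad C_A=\sum_{k=1}^n\mathbf1_{\{A_k=W_k\}}.
\]
Vectors are ordered coordinatewise. We call $G$ \emph{stochastically optimal} if
\begin{equation}\label{eq:stoch}
\EE\,\Phi(I_A)\le\EE\,\Phi(I_G)
\quad\text{for every $A$ and every nondecreasing }\Phi:\{0,1\}^n\to\mathbb R.
\end{equation}

\begin{theorem}\label{thm:shelf}
Let $W$ be produced by the $x$-shuffle.
\begin{enumerate}
\item[(a)] If $x_1\ge\cdots\ge x_M$, then $G$ is stochastically optimal for every $n$. In particular,
\[
\PP(C_G\ge t)=\max_A\PP(C_A\ge t)\qquad\text{for all }t.
\]
\item[(b)] If $x_\ell<x_{\ell+1}$ for some $\ell<M$, then $\EE C_G<\max_A\EE C_A$ for all sufficiently large $n$.
\item[(c)] For the $p$-biased $m$-shelf shuffle with $m\ge2$ and $n\ge5$, the strategy $G$ maximizes the expected score if and only if $p=1/2$.
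\end{enumerate}
\end{theorem}

The conjecture of~\cite{DFH} is the case of (a) in which $x$ is uniform and $\Phi$ is the sum of the coordinates. By Strassen's theorem~\cite{Strassen}, \eqref{eq:stoch} also means that a game played with $A$ and a game played with $G$ can be coupled, on separate decks, so that $G$ hits in every round in which $A$ does.

Let $V_{n,m}=\EE C_G$ be the optimal expected score for the uniform $m$-shelf shuffle. Write $H_r=\sum_{j\le r}1/j$ and $H_r^{(2)}=\sum_{j\le r}1/j^2$. The expected score of $G$ on a perfectly mixed deck is $H_n$.

\begin{theorem}\label{thm:reward}
Let $\lambda=n/(2m)$.
\begin{enumerate}
\item[(a)] For each $\varepsilon>0$, uniformly over all $n,m$ with $\lambda\ge\varepsilon$,
\[
V_{n,m}=(\lambda\coth\lambda)H_{2m}+\frac32-\frac1{4m}-H^{(2)}_{2m}+O_\varepsilon(e^{-\lambda}).
\]
\item[(b)] Uniformly over all $n,m$ with $\lambda\le1/2$,
\[
V_{n,m}=H_n+\frac{\lambda^2}{3}H_n+O(\lambda^2+\lambda^4H_n).
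\]
\item[(c)] For any sequence $m=m(n)$, as $n\to\infty$,
\[
V_{n,m}-H_n\sim(\lambda\coth\lambda-1)H_{\min(n,2m)}.
\]
Moreover, $V_{n,m}/H_n\to1$ if and only if $m/n\to\infty$, and $V_{n,m}-H_n\to0$ if and only if $m/(n\sqrt{\log n})\to\infty$.
\end{enumerate}
\end{theorem}

For fixed $m$, part (a) shows that $V_{n,m}-nH_{2m}/(2m)$ converges exponentially fast to $\frac32-\frac1{4m}-H_{2m}^{(2)}$.

\subsection{Earlier results and the plan of the proof}
Clay~\cite{Clay} found the optimal strategy for one unbiased shelf and showed that $V_{n,1}=3n/4$ for $n\ge2$. Clay also conjectured the approximation $V_{n,m}\approx nH_{2m}/(2m)$~\cite[Conjecture 3]{Clay}. Clay, Kuba, and Tripathi~\cite{CKT} treated one shelf with any bias, obtaining the optimal strategy and the law of its score. In these papers, and in~\cite{Luo}, optimality refers to the expected score.

Luo's paper is the closest to this one, and it ends with three problems. Its Problems 1 and 2 concern the reward for fixed and for growing $m$, and Theorem~\ref{thm:reward} settles both. Its Problem 3 asks for which biases $G$ is optimal. Theorem~\ref{thm:shelf}(c) answers this for $n\ge5$; we do not treat $n=3,4$. Appendix~\ref{app:other} answers the accompanying question about sufficient information in the negative. Chen and Ottolini~\cite{CO} showed that mixing in total variation requires a number of shelves of order $n^{5/4}$. By Theorem~\ref{thm:reward}(c), the guessing advantage disappears much earlier.

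Several ingredients come from earlier work. Comparing the completions of a history through a bijection that is monotone in the weights is Luo's idea. Luo's bijection swaps two card values and can change later hits, so we need a different one. Our code is a variant of the Lehmer code~\cite{Lehmer}, and describing a sequence by its ranks in a predictor's lists goes back to Shannon~\cite{Shannon}. The $x$-shuffles are finite cases of the oriented paintboxes of Gnedin and Olshanski~\cite{GO}. Their expansion over label sequences is standard in the theory of enriched $P$-partitions~\cite{Stembridge,DFH}.

Section~\ref{sec:general} states the general theorem. Section~\ref{sec:code} proves the comparison of turns, and Section~\ref{sec:opt} deduces stochastic optimality. Section~\ref{sec:shelf} proves Theorem~\ref{thm:shelf}, and Section~\ref{sec:reward} proves Theorem~\ref{thm:reward}. Section~\ref{sec:conclusion} lists open questions. The appendices explain why roundwise optimality does not imply~\eqref{eq:stoch} and describe optimal guesses for arbitrary $x$.

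\section{A general theorem for turn-monotone weights}\label{sec:general}
We first give a condition for stochastic optimality that applies to any law on $S_n$. The number of \emph{turns} visible after $k$ cards is
\[
\tau_k(w)=\#\{i:1\le i\le k-1,\ e_i\ne e_{i-1}\},\qquad 0\le k\le n.
\]
The current direction at that time is $(-1)^{\tau_k}$. Call a probability law $\mu$ on $S_n$ \emph{turn-monotone} if
\[
\tau_k(w)\le\tau_k(w')\text{ for all }k\quad\Longrightarrow\quad\mu(w)\ge\mu(w').
\]
Let $v(w)$ count the valleys of $w$, that is, the positions $2\le i\le n-1$ with $w_{i-1}>w_i<w_{i+1}$. Valleys are the sign changes from $-1$ to $+1$. Since $e_0=+1$, we have $v(w)=\lfloor\tau_n(w)/2\rfloor$. Hence every law in Luo's general theorem~\cite[Theorem 2.1]{Luo} is turn-monotone.

It is convenient to let the player submit more than one guess. A \emph{ranking strategy} $A$ lists all unrevealed cards before each round, using the history and independent randomness. Let $\rho^A_k$ be the position of the $k$th card in the $k$th list. When the tracking list is used in every round, we write $\rho(w)=(\rho_1,\ldots,\rho_n)$ and call this the \emph{rank code} of $w$. The cards can be recovered from the code one at a time, so $\rho$ is a bijection from $S_n$ to
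\[
B_n=[n]\times[n-1]\times\cdots\times[1],\qquad [N]=\{1,\ldots,N\}.
\]
The strategy $G$ hits in round $k$ exactly when $\rho_k=1$.

\begin{theorem}\label{thm:general}
For a random permutation $W$ with law $\mu$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu(w)\ge\mu(w')$ whenever $\rho(w)\le\rho(w')$.
\item[(ii)] $\EE\,\Psi(\rho^A)\le\EE\,\Psi(\rho(W))$ for every ranking strategy $A$ and every nonincreasing $\Psi:B_n\to\mathbb R$.
\end{enumerate}
Every turn-monotone law satisfies these conditions. When they hold, $G$ is stochastically optimal, and after each history of positive probability the conditional probabilities of the next card are nonincreasing along the tracking list.
\end{theorem}

The class of laws satisfying (i) is closed under mixtures. The conclusion therefore persists when the shuffle is chosen at random from this class and is hidden from the player.

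\section{Turn comparisons through the rank code}\label{sec:code}
The turns of a permutation can be computed from its code by following just two numbers. We show that this computation is monotone.

Define the \emph{state} after $k$ cards to be $(\tau,s)$, where $\tau=\tau_k$ and $s$ is the number of cards ahead. The initial state is $(0,n)$. Suppose that $N$ cards remain and that the next one has rank $r$ in the tracking list. The new state is
\begin{equation}\label{eq:step}
\Theta_N(\tau,s;r)=
\begin{cases}
(\tau,\,s-r),&r\le s,\\
(\tau+1,\,N-r),&r>s.
\end{cases}
\end{equation}
Indeed, if $r\le s$, the direction is kept and $s-r$ cards lie beyond the new card. If $r>s$, the new card is the $(r-s)$th nearest of the $N-s$ cards behind. The direction reverses, and the $N-r$ farther cards on that side are now ahead.

Order the states by declaring $(\tau,s)\preceq(\tau',s')$ if $\tau<\tau'$, or if $\tau=\tau'$ and $s\ge s'$.

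\begin{lemma}\label{lem:code}
If $\rho(w)\le\rho(w')$, then $\tau_k(w)\le\tau_k(w')$ for every $k$.
\end{lemma}
\begin{proof}
By induction on $k$, it suffices to show that~\eqref{eq:step} is nondecreasing in $r$ and in the state. As $r$ runs from $1$ to $N$, the new state runs through
\[
(\tau,s-1),\ldots,(\tau,0),\ (\tau+1,N-s-1),\ldots,(\tau+1,0),
\]
which is increasing. Now fix $r$ and take $(\tau,s)\preceq(\tau',s')$ with $0\le s,s'\le N$.

\emph{Case 1: $\tau=\tau'$ and $s\ge s'$.} If $r\le s'$, neither state turns, and $s-r\ge s'-r$. If $s'<r\le s$, only the second state turns. If $r>s$, both states move to $(\tau+1,N-r)$. The order is preserved each time.

\emph{Case 2: $\tau<\tau'$.} The first turn count stays strictly smaller unless $\tau'=\tau+1$ and only the first state turns. The new states are then $(\tau',N-r)$ and $(\tau',s'-r)$. They are in the required order because $N\ge s'$.
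\end{proof}

\section{Rank ordering and stochastic optimality}\label{sec:opt}
We now replace an arbitrary strategy by direction tracking one round at a time, starting from the last round. At each step the later ranks are read from the code, so they can be held fixed while the current card varies.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:code} shows that turn-monotone laws satisfy (i).

\emph{(i) implies (ii).} After conditioning on the auxiliary randomness, we may assume that $A$ is deterministic. Let $A^{(k)}$ follow $A$ in the first $k$ rounds and use the tracking list afterwards. Fix a history $h$ of length $k<n$, put $N=n-k$, and fix a value $u$ of the code entries $(\rho_{k+2},\ldots,\rho_n)$. Exactly $N$ decks agree with $h$ and $u$, one for each value $r$ of $\rho_{k+1}$. By (i), their probabilities satisfy
\begin{equation}\label{eq:chain}
\mu_1\ge\mu_2\ge\cdots\ge\mu_N.
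\end{equation}
On the $r$th of these decks, the rank vectors of $A^{(k)}$ and $A^{(k+1)}$ are $(a,r,u)$ and $(a,\pi(r),u)$, respectively. Here the vector $a$ and the permutation $\pi$ of $[N]$ depend only on $h$. Since $\Psi(a,r,u)$ is nonincreasing in $r$, the rearrangement inequality gives
\[
\sum_{r=1}^N\mu_r\Psi(a,\pi(r),u)\le\sum_{r=1}^N\mu_r\Psi(a,r,u).
\]
Summing over $h$ and $u$ shows that $A^{(k)}$ does at least as well as $A^{(k+1)}$. As $A^{(n)}=A$ and $A^{(0)}$ always uses the tracking list, (ii) follows.

\emph{(ii) implies (i).} Let $b\in B_n$ have $b_k\ge2$, and obtain $b^-$ by lowering $b_k$ by one. Let $A$ use the tracking list, except that it exchanges positions $b_k-1$ and $b_k$ after the history with code $(b_1,\ldots,b_{k-1})$. Let $\Psi$ be the indicator of $\{\rho:\rho\le b,\ \rho\ne b\}$, which is nonincreasing. The exchange alters the value of $\Psi$ only on the decks with codes $b^-$ and $b$. Hence
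\[
0\le\EE\,\Psi(\rho(W))-\EE\,\Psi(\rho^A)=\PP(\rho(W)=b^-)-\PP(\rho(W)=b).
\]
Lowering coordinates repeatedly gives (i).

\emph{Consequences.} Given an ordinary strategy, replace each guess that is not an unrevealed card by an unrevealed one. This loses no hit. Extend each guess to a list that begins with it, and apply (ii) to $\Psi(\rho)=\Phi(\mathbf1_{\{\rho_1=1\}},\ldots,\mathbf1_{\{\rho_n=1\}})$. This proves~\eqref{eq:stoch}. Summing~\eqref{eq:chain} over $u$ orders the conditional probabilities along the list.
\end{proof}

\section{Proof of the theorem for weighted shelves}\label{sec:shelf}
It remains to relate turn-monotonicity to the vector $x$. We prove sufficiency by an injection between label sequences, and necessity by examining histories with exactly two cards ahead.

Given signs $e=(e_0,\ldots,e_{n-1})$ with $e_0=+1$, call a label sequence $\ell_1\le\cdots\le\ell_n$ \emph{admissible} if $\ell_i=\ell_{i+1}$ occurs only when this label has direction $e_i$. We have $W=w$ exactly when the labels of $w_1,\ldots,w_n$ are admissible for the signs $e$ of $w$. Therefore
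\[
\PP(W=w)=F(e):=\sum_{\ell\text{ admissible}}x_{\ell_1}\cdots x_{\ell_n}.
\]

\begin{lemma}\label{lem:flip}
If $x_1\ge\cdots\ge x_M$, the law of the $x$-shuffle is turn-monotone.
\end{lemma}
\begin{proof}
Suppose first that $e_i=e_{i-1}$ for some $i\ge1$, and let $e'$ be obtained by reversing $e_i$. Call this operation a \emph{flip}. We claim that $F(e')\le F(e)$.

A sequence with $\ell_i<\ell_{i+1}$ is admissible for both $e$ and $e'$ or for neither. Consider a sequence admissible for $e'$ with $\ell_i=\ell_{i+1}=j$. Label $j$ has direction $-e_{i-1}$. If $i=1$, this makes $j$ even. If $i\ge2$, it forces $\ell_{i-1}<j$. In both cases $j\ge2$, and we replace $\ell_i$ and $\ell_{i+1}$ by $j-1$. Label $j-1$ has direction $e_{i-1}=e_i$, and any later label is at least $j$, so the new sequence is admissible for $e$. This map is injective, keeps the equality $\ell_i=\ell_{i+1}$, and multiplies the weight by $(x_{j-1}/x_j)^2\ge1$. The claim follows.

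Now let $e\ne e'$ be any two sign sequences. Let $d_i$ and $d_i'$ count their sign changes up to index $i$, so that $d_i=\tau_{i+1}$, and suppose that $d_i\le d'_i$ for all $i$. Choose the largest $i$ with $d_i<d_i'$ and $d_i=d_{i-1}$. Such an index exists, since the first index at which $d$ and $d'$ differ qualifies. If $i<n-1$, then $d_{i+1}=d_i+1$, for otherwise $i+1$ would also qualify. Flipping $e_i$ therefore raises $d_i$ by one and changes no other entry of $d$. Repeating this step leads from $e$ to $e'$ by flips, so $F(e)\ge F(e')$.
\end{proof}

For the converse, let $x$ be arbitrary. Put $T_j=x_j+\cdots+x_M$, with $x_{M+1}=T_{M+1}=0$ and $0^0=1$. For a history $h$ of length $k\ge1$, let $P_h(j)\le1$ be the total weight of the admissible label sequences for $h$ whose last label is at most $j$. It depends only on the signs of $h$, and for $0\le j\le M$,
\begin{equation}\label{eq:positive}
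P_h(j)>0\quad\Longleftrightarrow\quad j\ge\tau_k+1.
\end{equation}
To see this, note that the labels $\ell_i=\tau_i+1$ are admissible. Conversely, every admissible sequence has $\ell_i\ge\tau_i+1$ by induction: if equality holds and a turn follows, the next label must be strictly larger.

Let $N=n-k$, and let $p(h,c)$ be the probability that the deck begins with $h,c$. Let $a_j$ be the number of unrevealed cards beyond $c$ in the direction of label $j$. Put $j^*=j$ if $c$ lies beyond $w_k$ in that direction, and $j^*=j-1$ otherwise. Then
\begin{equation}\label{eq:next}
p(h,c)=\sum_{j=1}^M P_h(j^*)\,x_j\,T_j^{a_j}\,T_{j+1}^{N-1-a_j}.
\end{equation}
Indeed, if $c$ has label $j$, the last label of $h$ must be at most $j^*$. The $a_j$ cards beyond $c$ need labels at least $j$, and the other unrevealed cards need labels greater than $j$.

\begin{lemma}\label{lem:two}
Suppose that after a nonempty history $h$ exactly two cards are ahead and $s$ are behind. Let $c=G(h)$, and let $c'$ be the other card ahead. Then
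\begin{equation}\label{eq:two}
D(h):=p(h,c)-p(h,c')=\sum_jP_h(j)\,(x_j^2-x_{j+1}^2)\,T_{j+1}^s,
\end{equation}
where $j$ runs over the labels that have the current direction.
\end{lemma}
\begin{proof}
In~\eqref{eq:next}, a label $j$ with the current direction contributes
\[
P_h(j)x_j(T_jT_{j+1}^s-T_{j+1}^{s+1})=P_h(j)x_j^2T_{j+1}^s
\]
to $D(h)$. A label $j$ with the opposite direction contributes
\[
P_h(j-1)x_j(T_j^sT_{j+1}-T_j^{s+1})=-P_h(j-1)x_j^2T_j^s.
\]
Pair each term of the second kind with the preceding label, using $P_h(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shelf}]
Part (a) follows from Lemma~\ref{lem:flip} and Theorem~\ref{thm:general}. For the other parts, it is enough to find a history with $D(h)<0$. Guessing $c'$ after that history, and following $G$ elsewhere, raises the expected score by $-D(h)$.

For (b), take a history of length $\ell$ with signs $e_i=(-1)^i$, choosing the card values so that exactly two cards are ahead. It has $\ell-1$ turns, and $s=n-\ell-2$. By~\eqref{eq:positive} and~\eqref{eq:two},
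\[
D(h)=P_h(\ell)(x_\ell^2-x_{\ell+1}^2)T_{\ell+1}^s+O(T_{\ell+2}^s),
\]
where $P_h(\ell)>0$ does not depend on $n$. Since $T_{\ell+2}<T_{\ell+1}$, this is negative for large $n$.

For (c), the case $p=1/2$ is covered by (a). If $p<1/2$, take $h=(n-2)$. The sum~\eqref{eq:two} runs over odd $j$, and all its terms are negative. If $p>1/2$, take $h=(n,3)$, so that $s=n-4\ge1$ and $j$ is even. The term $j=2m$ vanishes because $T_{2m+1}=0$. The other terms are negative, and there is at least one because $m\ge2$.
\end{proof}

\section{The optimal reward for uniform shelves}\label{sec:reward}
Throughout this section $M=2m$, the labels are uniform, and $\lambda=n/M$. When $\lambda$ is bounded below, we count pairs of consecutive cards whose second card is guessed. When $\lambda$ is small, we compare the deck with a uniform permutation.

\subsection{Counting hits when \texorpdfstring{$\lambda$}{lambda} is bounded below}
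We use a tent map, as in~\cite[Section 3.1, Description 3]{DFH}. Place $n$ independent uniform points in $[0,M]$. Give a point $y$ the label $\lceil y\rceil$, and define its \emph{height} as its distance to the nearest even integer. Label and height are independent and uniform. Height increases along odd labels and decreases along even ones. If the points are named by the ranks of their heights, reading them from left to right therefore gives $W$.

Let $\varphi(z)=(1-z/M)^n$. For $n\ge2$ and $a_1,a_2,a_3\in[0,M]$, define
\[
\dd{a_1,a_2,a_3}=\frac{n(n-1)}{M^2}\iint\Bigl(1-\frac{a_1\alpha+a_2\delta+a_3\gamma}{M}\Bigr)^{n-2}d\alpha\,d\gamma,
\]
where the integral is over $\alpha,\delta,\gamma\ge0$ with $\alpha+\delta+\gamma=1$. By the Hermite--Genocchi formula, this is the second divided difference of $\varphi$ at $a_1,a_2,a_3$. In particular it is symmetric. Put $g_r=2\lceil r/2\rceil$, so that $g_{-1}=g_0=0$ and $g_{r+1}=g_{r-1}+2$. In the sums below, $z$ runs over the multiset $\{0,2,2,4,4,\ldots\}$, and $j\ge1$.

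\begin{proposition}\label{prop:exact}
For $n\ge2$ we have $V_{n,m}=\PP(W_1=1)+\Sigma_1-\Sigma_2+\Sigma_3+\Sigma_4-\Sigma_5$, where
\begin{align*}
\Sigma_1&=\sum_{z+j\le M}\dd{z,z,z+j},&
\Sigma_2&=\sum_{z+j<M}\dd{z+g_{j-1},z+g_j,z+j},\\
\Sigma_3&=\sum_{r\ge1,\ z+r<M}\dd{z+g_{r-1},z+g_r,M},&
\Sigma_4&=2\sum_{0\le r<j<M}\dd{g_r,j,j+1},
\end{align*}
and
\[
\Sigma_5=\sum_{\substack{z\ge2,\ z+j\le M\\0\le r<j}}
\Bigl(\dd{z+g_r,z+j,z+j-1}-\mathbf1_{\{z+j<M\}}\dd{z+g_r,z+j,z+j+1}\Bigr).
\]
\end{proposition}
\begin{proof}
The heights of two points $y<y'$ divide $[0,1]$ into three intervals. These are the \emph{rear zone} next to the height of $y$, the \emph{gap} between the two heights, and the zone next to the height of $y'$. Call their lengths $\alpha,\delta,\gamma$. Then $y=i\pm\alpha$ for an integer $0\le i<M$, which is even exactly when $y$ is lower than $y'$. With $j=M-i$, the point $y'$ lies in $(i+r,i+r+1)$ for some $0\le r<j$. Conversely, $i$, $r$, the sign, and $(\alpha,\gamma)$ determine the pair, the sign being $+$ when $i=0$. In these coordinates $dy\,dy'=d\alpha\,d\gamma$.

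Fix $i$, $r$, and the sign. If the other $n-2$ points are required to avoid a set of length $a_1\alpha+a_2\delta+a_3\gamma$, the expected number of such pairs is $\dd{a_1,a_2,a_3}$.

Regard the origin as the predecessor of the leftmost point. The point $y'$ comes directly after $y$ and is guessed by $G$ exactly when $(y,y')$ is empty, no point to the right of $y$ has height in the gap, and one of the following holds:
\begin{enumerate}
\item[(I)] the predecessor of $y$ has height in the rear zone;
\item[(II)] it does not, and no point to the right of $y$ has height in the rear zone.
\end{enumerate}
For $y=i+\alpha$, the set to the right of $y$ that must be empty has length
\begin{equation}\label{eq:lengths}
g_{r-1}\alpha+j\delta+g_r\gamma\ \text{ in case (I)},\qquad
(j-1)\alpha+j\delta+g_r\gamma\ \text{ in case (II)}.
\end{equation}
For $y=i-\alpha$, both lengths are larger by $2\alpha$.

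The predecessor has height in the rear zone when it lies within $\alpha$ of $i-z$ for some even $z$ with $0\le z\le i$, where $z\ge2$ if $y=i-\alpha$. For a given $z$, this means that $(i-z+\alpha,y)$ is empty and $(i-z-\alpha,y)$ is not, the second condition being dropped if $z=i$. The indicator of this event is a difference of two indicators of emptiness. For either sign, including the extra $2\alpha$ when $y=i-\alpha$, they increase the lengths in~\eqref{eq:lengths} by $z$ and by $z+2\alpha$, respectively. The two signs together account for the multiplicities of $z$.

Since $z=z(\alpha+\delta+\gamma)$, case (I) contributes, for each $j$ and $z\le M-j$,
\[
\sum_{r=0}^{j-1}\Bigl(\dd{z+g_{r-1},z+j,z+g_r}-\mathbf1_{\{z+j<M\}}\dd{z+g_{r+1},z+j,z+g_r}\Bigr).
\]
If $z+j<M$, symmetry makes this sum telescope to $\dd{z,z,z+j}-\dd{z+g_{j-1},z+g_j,z+j}$. If $z+j=M$, the term $r=0$ belongs to $\Sigma_1$ and the others form $\Sigma_3$. Thus case (I) gives $\Sigma_1-\Sigma_2+\Sigma_3$.

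Case (II) cannot occur for $i=0$. For $i\ge1$, ignoring the predecessor gives $\dd{j-1,j,g_r}+\dd{j+1,j,g_r}$ from the two signs. We subtract the pairs whose predecessor has height in the rear zone. The term $z=0$ subtracts $\dd{j-1,j,g_r}-\dd{j+1,j,g_r}$, leaving $\Sigma_4$. The terms $z\ge2$ subtract $\Sigma_5$. Adding the first round completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reward}(a)]
Implied constants may depend on $\varepsilon$. Only finitely many pairs $(n,m)$ with $\lambda\ge\varepsilon$ have $n<8$, so assume $n\ge8$. Then $\theta:=(n-2)/M\ge3\lambda/4$. Suppose that $a_1,a_2,a_3$ are all at least $a\ge2$, and that two of them are at least $a+u$, where $u\ge0$. Bounding the integrand by an exponential gives
\begin{equation}\label{eq:tail}
0\le\dd{a_1,a_2,a_3}\le\lambda^2e^{-\theta a}\Bigl(\int_0^1e^{-\theta ut}\,dt\Bigr)^2
=O\Bigl(\frac{e^{-\lambda}e^{-\varepsilon a/2}}{(1+u)^2}\Bigr).
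\end{equation}
We also use $\varphi(z)\le e^{-\lambda z}$.

Card $1$ is first if it has label $1$. Otherwise it can be first only if no other card has label $1$ or $2$. Hence $\PP(W_1=1)=1/M+O(e^{-\lambda})$.

For $\Sigma_1$, we have
\[
\dd{z,z,z+j}=\frac{\lambda(1-z/M)^{n-1}}{j}-\frac{\varphi(z)-\varphi(z+j)}{j^2},
\]
and so
\[
\Sigma_1=\lambda\sum_{z<M}(1-z/M)^{n-1}H_{M-z}-H_M^{(2)}+O(e^{-\lambda}).
\]
Let $2\le z<M$ and $t=z/M$. Since $(1-t)H_M\le H_{M-z}\le H_M$, the summand lies between $(1-t)^nH_M$ and $(1-t)^{n-1}H_M$. Both powers are within $(t+nt^2/2)e^{-(n-1)t}$ of $e^{-nt}$. As $H_M\le M$, the summand is within $(1+\lambda)z^2e^{-\theta z}$ of $e^{-\lambda z}H_M$. For $z\ge M$, the quantity $e^{-\lambda z}H_M$ is itself below this bound. After multiplication by $\lambda$, these errors sum to $O(e^{-\lambda})$. Since $\sum_ze^{-\lambda z}=\coth\lambda$ over our multiset,
\[
\Sigma_1=(\lambda\coth\lambda)H_M-H_M^{(2)}+O(e^{-\lambda}).
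\]

In $\Sigma_2$, the term $z=0$, $j=1$ is $\dd{0,2,1}=\frac12+O(e^{-\lambda})$. In $\Sigma_3$, the term $z=0$, $r=1$ is $\dd{0,2,M}=\frac1{2M}+O(e^{-\lambda})$. All other terms of these sums satisfy~\eqref{eq:tail} with $u=0$ and with $a=\max(2,z+j-1)$ or $a=\max(2,z+r-1)$, respectively. Their total is $O(e^{-\lambda})$.

The terms of $\Sigma_4$ with $r=0$ sum to
\[
2\sum_{j=1}^{M-1}\Bigl(\frac1{j(j+1)}-\frac{\varphi(j)}j+\frac{\varphi(j+1)}{j+1}\Bigr)=2-\frac2M+O(e^{-\lambda}).
\]
The other brackets in $\Sigma_4$, for which we set $z=0$, and all brackets in $\Sigma_5$ satisfy~\eqref{eq:tail} with $a=\max(2,z+r)$ and $u=j-r-1$. Summing over $j$, then over $r$ and $z$, gives $O(e^{-\lambda})$.

The explicit constants add up to $\frac1M-\frac12+\frac1{2M}+2-\frac2M=\frac32-\frac1{2M}$, as required.
\end{proof}

\subsection{Comparison with a uniform deck when \texorpdfstring{$\lambda$}{lambda} is small}
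By~\cite[Theorem 3.1]{DFH}, each $w\in S_n$ with $v$ valleys has probability
\[
q_n(v)=\frac{4^{v+1}}{2M^n}\,[t^{m-v-1}]\frac{(1+t)^{n-1-2v}}{(1-t)^{n+1}},
\qquad0\le v\le K_n=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor.
\]
We show that each valley costs almost the same factor. Put $\kappa=n(n-1)/M^2\le\lambda^2$.

\begin{lemma}\label{lem:ratio}
If $\lambda\le1/2$ and $0\le v<K_n$, then
\[
1-\kappa\le\frac{q_n(v+1)}{q_n(v)}\le1-\kappa(1-\lambda^2)^2.
\]
\end{lemma}
\begin{proof}
The identity $(1+t)^2-4t=(1-t)^2$, used as in~\cite[Lemma 5.1]{Luo}, gives
\begin{equation}\label{eq:diff}
q_n(v)-q_n(v+1)=M^{-2}q_{n-2}(v).
\end{equation}
Deleting card $n$ from the shuffled deck leaves a shuffled deck of $n-1$ cards. Now take a permutation of $[n-1]$ with $v$ valleys, padded by $0$ at both ends. It has $v+1$ peaks. Inserting $n$ next to a peak keeps the valley count, and any other insertion raises it by one. Hence
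\begin{equation}\label{eq:insert}
q_{n-1}(v)=(2v+2)q_n(v)+(n-2-2v)q_n(v+1),
\end{equation}
where the last term is omitted if its coefficient is zero.

By~\eqref{eq:diff}, the weights are nonincreasing in $v$ for every deck size. Two applications of~\eqref{eq:insert} then give $q_{n-2}(v)\le n(n-1)q_n(v)$. With~\eqref{eq:diff}, this is the lower bound, which also shows that all the weights are positive. The ratio is thus at least $1-\lambda^2$, for $n$ cards and likewise for $n-1$ cards. Returning to~\eqref{eq:insert}, we obtain $q_{n-2}(v)\ge(1-\lambda^2)^2n(n-1)q_n(v)$. This is the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reward}(b)]
Fix $0\le k<n$, let $N=n-k$, and let $\eta_k$ be the probability that $G$ hits in round $k+1$. For a deck $w$ with initial history $h=(w_1,\ldots,w_k)$, let $w^*$ begin with $h,G(h)$ and have its last $N-1$ cards in the same relative order as those of $w$. The map $w\mapsto w^*$ is $N$-to-one onto the decks on which $G$ hits in this round. It can change only the signs $e_k$ and $e_{k+1}$, so $Y(w)=v(w)-v(w^*)$ is bounded by an absolute constant. By Lemma~\ref{lem:ratio},
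\begin{equation}\label{eq:round}
N\eta_k-1=\sum_w\bigl(q_n(v(w^*))-q_n(v(w))\bigr)=\kappa\,\EE Y(W)+O(\lambda^4).
\end{equation}

Suppose that $2\le k\le n-3$. Let $Y'(w)$ be the number of valleys lost by deleting the entry $w_{k+1}$. It is the number of valleys of $(w_{k-1},\ldots,w_{k+3})$ minus the number for the same five entries with the middle one deleted. For a uniform relative order, its mean is $\frac33-\frac23=\frac13$. Permuting these five entries changes $v(w)$ by a bounded amount. By Lemma~\ref{lem:ratio}, their relative order is therefore uniform up to factors $1+O(\lambda^2)$, and $\EE Y'(W)=\frac13+O(\lambda^2)$.

We next compare $Y$ with $Y'$. Deleting $G(h)$ from $w^*$ only removes one of two equal consecutive signs. These are $e_{k-1},e_k$ if some card is ahead, and $e_k,e_{k+1}$ otherwise. The deletion thus preserves the valley count of $w^*$. The ranks of $w_{k+2}$ and $w^*_{k+2}$ among the $N$ cards outside $h$ differ by at most one. Hence these two cards lie on the same side of $w_k$, unless $w_{k+2}$ is the nearest card outside $h$ on one of the two sides of $w_k$. Apart from this exception, the two shortened decks have the same signs, and $Y=Y'$.

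Transposing two entries changes the probability of a deck by a bounded factor. Given $h$, a specified card is consequently in position $k+2$ with probability $O(1/N)$. It follows that
\[
\EE Y(W)=\tfrac13+O(\lambda^2+1/N).
\]
For the at most four remaining values of $k$, we use $\EE Y(W)=O(1)$. Dividing~\eqref{eq:round} by $N$ and summing over $k$ gives
\[
V_{n,m}-H_n=\tfrac13\kappa H_n+O(\lambda^2+\lambda^4H_n).
\]
Finally, $\kappa H_n=\lambda^2H_n+O(\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reward}(c)]
By passing to subsequences, we may assume that either $\lambda\to0$ or $\lambda\ge\varepsilon$ for some $\varepsilon>0$. In the first case, (b) gives
\[
V_{n,m}-H_n\sim\tfrac13\lambda^2H_n\sim(\lambda\coth\lambda-1)H_n.
\]
In the second case, (a) and $H_n-H_M=\log\lambda+O(1)$ give
\[
V_{n,m}-H_n=(\lambda\coth\lambda-1)H_M+O_\varepsilon(1+|\log\lambda|).
\]
The main term has order $\lambda H_M$. It dominates the error because $\lambda M=n\to\infty$. Also $H_M\sim H_{\min(n,M)}$ in this case, which proves the asymptotic formula.

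In the second case $H_n=O_\varepsilon(\lambda H_M)$, so $V_{n,m}/H_n$ stays bounded away from $1$. Each of the two limits in (c) therefore requires $\lambda\to0$. The first case then gives both criteria.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}
For shelf shuffles with positive weights, three properties are equivalent: the weights are nonincreasing, $G$ maximizes the expected score at every deck size, and $G$ is stochastically optimal at every deck size. For uniform weights, the optimal expectation is now known asymptotically throughout the range of $m$. The following questions are not answered here.

\subsection{Fluctuations of the optimal score}
Theorem~\ref{thm:shelf} makes the law of $C_G$ an upper bound for the score of every strategy, so its tails describe the limits of prediction. For one shelf this law is known~\cite{CKT}.

\begin{problem}
For the uniform shuffle with $m\ge2$ shelves, determine the variance, limit law, and large deviations of $C_G$, allowing $m$ to grow with $n$.
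\end{problem}

\subsection{Weights that are not monotone}
Appendix~\ref{app:other} gives a strategy of maximal expected score for every $x$. Our proof of stochastic optimality does not apply to it.

\begin{problem}
For which $x$ does some strategy, possibly different from $G$, maximize $\PP(C_A\ge t)$ for all $t$ simultaneously at every deck size?
\end{problem}

\appendix
\section{Why roundwise optimality is not enough}\label{app:local}
Property~\eqref{eq:stoch} does not follow from the fact that $G$ always names a most probable card. Let $n=3$, and give the decks $(1,2,3)$, $(1,3,2)$, and $(2,3,1)$ probabilities $3/10$, $3/10$, and $4/10$. After each history of positive probability, $G$ names a most probable card, so it maximizes the expected score. Yet $\PP(C_G=3)=3/10$, while the fixed guesses $2,3,1$ are all correct with probability $4/10$.

\section{Optimal guesses for arbitrary weights}\label{app:other}
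When $G$ fails, formula~\eqref{eq:next} still reduces the choice to four cards. The formula also holds for the empty history if all the factors $P_h$ are taken to be $1$.

\begin{proposition}
For every $x$ and every history of positive probability, a most probable next card can be found among the nearest and farthest cards ahead and the nearest and farthest cards behind. Choosing a card that maximizes~\eqref{eq:next} among these, in each round, maximizes the expected score.
\end{proposition}
\begin{proof}
As $c$ runs through the unrevealed cards on one side of $w_k$, each $j^*$ is constant and each $a_j$ is an affine function of the rank of $c$. The sequence $a\mapsto T_j^aT_{j+1}^{N-1-a}$ is convex. Thus $p(h,c)$ is convex in the rank of $c$ on each side, and its maximum there is attained at an endpoint. Guesses do not affect later histories, so the rounds may be optimized separately.
\end{proof}

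The second part of~\cite[Problem 3]{Luo} asks whether, under bias, an optimal guess is determined by the unrevealed set, the last card, and the current direction. In general it is not. Take $n=6$, $m=2$, and $q=1-p$, and consider
\[
h=(6,5,4,3),\qquad h'=(5,4,6,3).
\]
Both histories end at card $3$, point downward, and leave the cards $\{1,2\}$. In a sequence admissible for $h$, each odd label occurs at most once. Therefore
\[
16P_h(2)=q^4+pq^3=q^3,\qquad
16P_h(4)=[t^4]\frac{(1+pt)^2}{(1-qt)^2}=2q^3+3q^2.
\]
Lemma~\ref{lem:two} gives $D(h)=q^3(2q^2+5q-1)/64$, which is negative for $p=5/6$. The history $h'$ has three turns, so~\eqref{eq:positive} gives $P_{h'}(2)=0<P_{h'}(4)$, and $D(h')>0$. For $p=5/6$, the only guess that is optimal in expectation is therefore $1$ after $h$ and $2$ after $h'$.

\end{document}
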